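\documentclass{scrartcl}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rea}{\rightsquigarrow}

\begin{document}

\title{Maximal Q--Q based orders and the uniqueness of van Zwet's skewness order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Measures of location, dispersion and skewness are commonly validated by checking that they preserve the usual stochastic order, the dispersive order and van Zwet's convex transformation order, respectively. These orders were proposed on intuitive grounds. It is therefore natural to ask whether other orders could serve equally well, and why no comparable order has been found for kurtosis.

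We answer both questions. Consider any transitive comparison of continuous distributions with interval support which can be read off the Q--Q plot, does not depend on the origin and unit of measurement, and is stable under weak convergence. Unless it relates all pairs, it implies one of the three classical orders, a fourth order based on cross-ratios of quantiles, or the reverse of one of these four. In particular, van Zwet's order is the weakest skewness order of this kind, and no such order can express that the logistic distribution has more kurtosis than the normal. The proof determines all maximal closed semigroups of increasing interval maps that are invariant under affine conjugation. No smoothness is assumed.
\end{abstract}

{\bfseries Keywords:} Convex transformation order, cross-ratio, kurtosis, skewness measure, transformation semigroup.

\section{Introduction}

Location, dispersion, skewness and kurtosis are the four characteristics by which a distribution is traditionally described. Following \citet{zwet}, \citet{bl} and \citet{oja}, such a characteristic is defined by a stochastic order, and a functional counts as a measure of it if it preserves that order. Thus, a skewness measure $\gamma$ is asked to have three properties:
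\begin{enumerate}
\item[S1.] $\gamma(aX+b)=\gamma(X)$ whenever $a>0$ and $b\in\R$.
\item[S2.] $\gamma(-X)=-\gamma(X)$.
\item[S3.] $\gamma(X)\le\gamma(Y)$ whenever $X\sim F$, $Y\sim G$ and $G^{-1}\circ F$ is convex.
\end{enumerate}
The substance lies in S3. For instance, it was the question left open for the expectile skewness by \citet{ek22}, and it was settled affirmatively by \citet{ek23}.

The graph of $R_{FG}=G^{-1}\circ F$ is the Q--Q plot of $G$ against $F$. \citet{oja} writes $F\le_k G$ if $R_{FG}(x)-x$ is convex of order $k$. For $k=0,1,2$, this means non-negative, non-decreasing and convex, and one obtains the usual stochastic order, the dispersive order and van Zwet's order.

This scheme has two weak points. First, the choice of $\le_2$ in S3 looks like a convention. The order is demanding, and many weaker ones have been put forward, see \citet{oja}, \citet{macg}, \citet{ag} and \citet{ek22}. Second, the scheme breaks down at kurtosis. The relation $\le_3$ is not transitive \citep{oja,ek24a}, and the usual substitutes need symmetry or a chosen centre. \citet{ek24b} showed that kurtosis measures in the classical order based sense do not exist. This still leaves the possibility that some other condition on the Q--Q plot would do better.

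In this paper, we consider all conditions on the Q--Q plot at once. We only require transitivity, independence of the origin and unit of measurement, and stability under weak convergence. Our main result is that, up to reversal, there are exactly four maximal non-trivial relations with these properties: $\le_0$, $\le_1$, $\le_2$, and an order $\le_{cr}$ which compares the cross-ratios of any four quantiles. Among distributions with support $\R$, the last one relates only members of the same location-scale family. Hence, within this framework, S3 cannot be based on a weaker order, and the failure at kurtosis cannot be repaired.

Orders defined by a general class of Q--Q maps were studied under the name of transform orders by \citet{lao}, with a view to the sampling behaviour of statistics. To our knowledge, the maximal ones have not been determined before. Mathematically, this is a problem about semigroups of maps between intervals. \citet{loewner} investigated such semigroups through their infinitesimal generators, a tool which is not available here, since our maps may be singular. The closest result we know is the classification of the closed transitive \emph{groups} of circle homeomorphisms containing a non-constant path by \citet{gm}. As they do, we use induction on the number of points that can be moved independently. However, their arguments rely on inverses, and the orders we are looking for owe their existence to the absence of inverses. Related density questions occur for neural networks. \citet{shin} iterate a sigmoidal map to approximate a step function with two values, a device which we also use, and \citet{ct} treat flows in dimension at least two.

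Section \ref{sec-qq} sets up the axioms and the four orders. The classification is stated in Section \ref{sec-main} and applied to skewness and kurtosis in Section \ref{sec-skew}. The longer proofs are collected in Section \ref{sec-proofs}.

\section{Q--Q maps and Q--Q based orders} \label{sec-qq}

Let $\cP$ be the set of all continuous cdf's $F$ which are strictly increasing on the open interval $D_F=\{x:0<F(x)<1\}$. We use random variables and their cdf's interchangeably. Let $\cT$ be the set of all continuous, strictly increasing real functions on non-empty open intervals. Then $\cT$ consists precisely of the maps $R_{FG}:D_F\to D_G$ with $F,G\in\cP$. Affine maps are always understood to have positive slope, and maps act on tuples componentwise.

\begin{definition} \label{def-qq}
A relation $\preceq$ on $\cP$ is a \emph{Q--Q order} if the following holds.
\begin{enumerate}
\item[O1.] It is reflexive and transitive.
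\item[O2.] Whether $F\preceq G$ holds depends only on the map $R_{FG}$.
\item[O3.] If $X\preceq Y$, then $aX+b\preceq aY+b$ for all $a>0$ and $b\in\R$.
\item[O4.] If $F_n\preceq G_n$ for all $n$, and $F_n\to F\in\cP$, $G_n\to G\in\cP$ weakly, then $F\preceq G$.
\end{enumerate}
It is \emph{trivial} if $F\preceq G$ for all $F,G\in\cP$.
\end{definition}

For $x_0<x_1<x_2<x_3$, put
\begin{equation*}
\rho_0=x_0,\qquad \rho_1=x_1-x_0,\qquad
\rho_2=\frac{x_2-2x_1+x_0}{x_2-x_0},\qquad
\rho_3=\frac{(x_1-x_0)(x_3-x_2)}{(x_2-x_1)(x_3-x_0)}.
\end{equation*}
For $k=0,\ldots,3$, let $\cC_k^+$ be the set of all $\varphi\in\cT$ with $\rho_k(\varphi(x))\ge\rho_k(x)$ for all $x_0<\dots<x_k$ in the domain of $\varphi$. The opposite inequality defines $\cC_k^-$, which consists of the inverses of the maps in $\cC_k^+$. Thus, $\cC_0^+$ comprises the maps above the identity, $\cC_1^+$ the expansions and $\cC_2^+$ the convex maps. Clearly, $R_{FG}\in\cC_k^+$ is equivalent to
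\begin{equation} \label{quantile-form}
\rho_k\big(F^{-1}(u)\big)\le\rho_k\big(G^{-1}(u)\big)\qquad\text{for all } 0<u_0<\dots<u_k<1.
\end{equation}
For $k=0,1,2$, this is $F\le_kG$. For $k=3$, we write $F\le_{cr}G$ and speak of the \emph{cross-ratio order}.

The class $\cC_3^+$ is familiar in one-dimensional dynamics. A smooth map with $\varphi'>0$ belongs to it if and only if its Schwarzian derivative $\varphi'''/\varphi'-\frac32(\varphi''/\varphi')^2$ is non-negative \citep[see][]{dmvs}. In comparison, $\le_3$ asks for $\varphi'''\ge0$. We only need the elementary identity
\begin{equation} \label{cr-integral}
\log\big(1+\rho_3(x)\big)=\int_{x_0}^{x_1}\!\int_{x_2}^{x_3}\frac{dq\,dp}{(q-p)^2}.
\end{equation}

\begin{proposition} \label{prop-basic}
\begin{enumerate}
\item[a)] The relations $\le_0,\le_1,\le_2,\le_{cr}$ and their reverses are Q--Q orders.
\item[b)] None of these eight orders implies another one. In particular, they are non-trivial.
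\item[c)] If $D_F=D_G=\R$ and $F\le_{cr}G$, then $R_{FG}$ is affine.
\end{enumerate}
\end{proposition}

\begin{proof}
a) This follows from (\ref{quantile-form}), since weak convergence within $\cP$ implies pointwise convergence of the quantile functions.

b) For $p<q$, we have $e^pe^q/(e^q-e^p)^2<1/(q-p)^2$. By (\ref{cr-integral}), the exponential function strictly decreases $\rho_3$. Using inversion and reflection, we see that $e^x$ and $-e^{-x}$ lie in $\cC_3^-\setminus\cC_3^+$, while $-\log(1-x)$ and $\log(1+x)$ lie in $\cC_3^+\setminus\cC_3^-$. Each pair consists of a strictly convex and a strictly concave map. Restrict these maps to $(0,1/2)$, multiply by a large or a small constant, and add a constant of large modulus. For every choice of signs $\sigma_0,\ldots,\sigma_3$, this produces a map which lies in $\cC_k^{\sigma_k}\setminus\cC_k^{-\sigma_k}$ for all $k$.

c) Letting $x_3\to\infty$ in $\rho_3(R_{FG}(x))\ge\rho_3(x)$ shows that $R_{FG}$ is concave. Letting $x_0\to-\infty$ shows that it is convex.
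\end{proof}

\section{The maximal Q--Q orders} \label{sec-main}

Our main result says that the eight orders of Proposition \ref{prop-basic} are the only maximal ones.

\begin{theorem} \label{thm-orders}
Every non-trivial Q--Q order implies one of
\begin{equation*}
\le_0,\quad \ge_0,\quad \le_1,\quad \ge_1,\quad \le_2,\quad \ge_2,\quad \le_{cr},\quad \ge_{cr}.
\end{equation*}
A Q--Q order which is strictly weaker than one of these eight orders is trivial.
\end{theorem}

We derive this from a statement about maps. Call $\cS\subseteq\cT$ an \emph{invariant semigroup} if it contains the identity of $\R$ and is closed under restriction to open subintervals, under composition (wherever defined), and under conjugation $\varphi\mapsto A^{-1}\circ\varphi\circ A$ by affine maps $A$. Call $\cS$ \emph{dense} if each $\psi\in\cT$ is, on each compact subinterval of its domain, a uniform limit of elements of $\cS$.

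\begin{theorem} \label{thm-dense}
An invariant semigroup is dense if and only if it is contained in none of the eight classes $\cC_k^\pm$, $k=0,\ldots,3$.
\end{theorem}

Theorem \ref{thm-dense} is proved in Section \ref{sec-proofs}. Its point is that every obstruction to density is already visible on at most four points.

\begin{proof}[{\slshape Proof of Theorem \ref{thm-orders}}]
Let $\preceq$ be a Q--Q order and put $\cS=\{R_{FG}:F\preceq G\}$. Take $\varphi=R_{FG}\in\cS$ and $X\sim F_0\in\cP$ with $D_{F_0}\subseteq D_F$. If $X_n\sim(1-1/n)F_0+F/n$, then $X_n\preceq\varphi(X_n)$ by O2, and $X\preceq\varphi(X)$ follows by O4. Hence, $\cS$ is closed under restriction. By O1--O3, it is an invariant semigroup.

If $\cS$ is contained in none of the classes $\cC_k^\pm$, it is dense. Let $F,G\in\cP$ be arbitrary, and let $X_K$ have the distribution $F$ conditioned on a non-degenerate compact interval $K\subset D_F$. Choose $g_n\in\cS$ with $g_n\to R_{FG}$ uniformly on $K$. Then $X_K\preceq g_n(X_K)$, and O4 gives $X_K\preceq R_{FG}(X_K)$. Letting $K\uparrow D_F$, we obtain $F\preceq G$. Thus, $\preceq$ is trivial. The second assertion follows from the first and Proposition \ref{prop-basic}b).
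\end{proof}

\begin{remark}
\begin{enumerate}
\item[(i)] None of the axioms can be dropped. Each of the following relations violates exactly one of them and implies none of the eight orders: Oja's $\le_3$ violates O1, the comparison of the quartile skewness coefficients violates O2, the relation $F(0)\ge G(0)$ violates O3, and continuous differentiability of $R_{FG}$ violates O4.
\item[(ii)] The theorem lists the maximal Q--Q orders. There are further, stronger ones, such as intersections of the eight. For an order defined on all distributions, the theorem applies to its restriction to $\cP$; it makes no statement about discrete distributions.
\end{enumerate}
\end{remark}

\section{Orderings with respect to skewness and kurtosis} \label{sec-skew}

We call a non-trivial Q--Q order a \emph{shape order} if $X\preceq aX+b$ for all $X$, $a>0$ and $b\in\R$. This is the counterpart of S1. It excludes the first four alternatives in Theorem \ref{thm-orders}, so every shape order implies $\le_2$, $\ge_2$, $\le_{cr}$ or $\ge_{cr}$. Adding the counterpart of S2, and one example to fix the direction, singles out van Zwet's order.

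\begin{corollary} \label{cor-skew}
Let $\preceq$ be a shape order such that $X\preceq Y$ implies $-Y\preceq-X$, and such that the uniform distribution precedes the exponential distribution. Then $F\preceq G$ implies $F\le_2G$. Thus, $\le_2$ is the weakest order with these properties.
\end{corollary}

\begin{proof}
Let $X$ be uniform on $(0,1)$ and $Y$ standard exponential. The pairs $X\preceq Y$ and $-Y\preceq-X$ have the Q--Q maps $-\log(1-x)$ and $e^x-1$. By the proof of Proposition \ref{prop-basic}b), the first lies neither in $\cC_2^-$ nor in $\cC_3^-$, and the second does not lie in $\cC_3^+$.
\end{proof}

Consequently, every non-trivial proper weakening of $\le_2$ has to give up one of O1--O4. For example, a comparison centred at the median or the mean uses information which is not contained in the Q--Q plot.

Kurtosis differs from skewness in being unaffected by reflection. Here, the conclusion is essentially negative.

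\begin{corollary} \label{cor-kurt}
Let $\preceq$ be a shape order.
\begin{enumerate}
\item[a)] If $X\preceq Y$ implies $-X\preceq-Y$, then $\preceq$ implies $\le_{cr}$ or $\ge_{cr}$.
\item[b)] If $F\preceq G$ for two distributions with support $\R$ which are not in the same location-scale family, then $\preceq$ implies $\le_2$ or $\ge_2$. In particular, $F$ and $G$ cannot both be symmetric.
\end{enumerate}
\end{corollary}

\begin{proof}
a) The admissible Q--Q maps are closed under $\varphi\mapsto-\varphi(-\,\cdot)$. If they are all convex or all concave, they are therefore affine, and lie in $\cC_3^+$.

b) Proposition \ref{prop-basic}c) excludes $\le_{cr}$ and $\ge_{cr}$. If $F$ and $G$ are symmetric, the graph of $R_{FG}$ is symmetric about a point, so $R_{FG}$ is convex or concave only if it is affine.
\end{proof}

Hence, no shape order relates the normal distribution to the logistic, the Laplace or any $t$-distribution.

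\subsection{Consequences for measures of shape}

Theorem \ref{thm-dense} also applies to functionals, and then nothing like O2 has to be assumed. Let $\cP_b$ consist of the members of $\cP$ with bounded support. We call $\gamma:\cP_b\to\R$ \emph{continuous} if $\gamma(F_n)\to\gamma(F)$ whenever $F_n^{-1}\to F^{-1}$ uniformly. The usual coefficients based on moments, L-moments, quantiles or expectiles all meet this mild condition. We say that $\varphi\in\cT$ \emph{raises} $\gamma$ if $\gamma(\varphi(X))\ge\gamma(X)$ for every $X\sim F\in\cP_b$ whose support lies in the domain of $\varphi$.

\begin{theorem} \label{thm-measures}
Let $\gamma:\cP_b\to\R$ be continuous and non-constant, and let it satisfy S1.
\begin{enumerate}
\item[a)] One of the classes $\cC_2^+,\cC_2^-,\cC_3^+,\cC_3^-$ contains all maps which raise $\gamma$.
\item[b)] If $\gamma$ satisfies S3, then a map raises $\gamma$ if and only if it is convex.
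\item[c)] An increasing bijection of $\R$ which raises $\gamma$ is convex or concave.
\end{enumerate}
\end{theorem}

\begin{proof}
The maps raising $\gamma$ form an invariant semigroup $\cS$ which contains all affine maps. For $F,G\in\cP_b$, the map $R_{FG}$ extends to an increasing bijection of $\R$. If $\cS$ were dense, continuity would therefore give $\gamma(F)\le\gamma(G)$ for all $F,G\in\cP_b$, and $\gamma$ would be constant. Now a) follows from Theorem \ref{thm-dense}. Parts b) and c) follow from a) and the corresponding parts of Proposition \ref{prop-basic}.
\end{proof}

By b), the class of transformations in S3 cannot be enlarged by a single map, whichever continuous, non-constant skewness measure is used. This covers the expectile skewness at each level. Part c) complements the non-existence result of \citet{ek24b}: if just one tail-stretching transformation, such as $\sinh x$ or $x+x^3$, never lowers a continuous functional with property S1, then the functional is constant on $\cP_b$.

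\section{Proofs} \label{sec-proofs}

It remains to prove Theorem \ref{thm-dense}. The inequalities defining $\cC_k^\pm$ persist under limits, so a subset of one of these classes is not dense. For the converse, we assume throughout this section that
\begin{equation} \label{standing}
\text{$\cS$ is an invariant semigroup contained in none of the classes $\cC_k^\pm$.}
\end{equation}
Then $\cS^{-1}=\{\varphi^{-1}:\varphi\in\cS\}$ also satisfies (\ref{standing}). Moreover, $\cS^{-1}$ is dense if and only if $\cS$ is, as one sees by approximating $\psi^{-1}$ on a slightly larger interval. Differentiable always means differentiable with finite derivative, and $g^n$ denotes the $n$-th iterate of $g$.

For non-decreasing tuples $x,y$ of equal length, write $x\rea y$ if there are $g_k\in\cS$ with $g_k(x)\to y$. Since the elements of $\cS$ are continuous and have open domains, this relation is transitive. It is preserved if the same affine map is applied to $x$ and $y$, and the set $\{y:x\rea y\}$ is closed. By monotonicity, $\cS$ is dense as soon as $x\rea y$ for all strictly increasing $x$ and $y$.

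Monotone functions are differentiable almost everywhere. As $\cS\not\subseteq\cC_0^\pm$, there are $\varphi_\pm\in\cS$ and points $p_\pm$ of differentiability with $\varphi_+(p_+)>p_+$ and $\varphi_-(p_-)<p_-$. For $u\ne v$, let $\pm$ be the sign of $v-u$, let $A$ be the affine map with $A(u)=p_\pm$ and $A(v)=\varphi_\pm(p_\pm)$, and put $T_{u,v}=A^{-1}\circ\varphi_\pm\circ A\in\cS$. Then
\begin{equation} \label{transport}
T_{u,v}(u)=v,\qquad T_{u,v}'(u)=\varphi_\pm'(p_\pm).
\end{equation}
If $(u_k,v_k)\to(u,v)$ with $u\ne v$, then $T_{u_k,v_k}\to T_{u,v}$ uniformly near $u$.

\subsection{Approximation of step functions}

For $N\ge1$, consider the following statements. In the first two, $x$ is strictly increasing and of arbitrary length, and $y$ is non-decreasing.
\begin{enumerate}
\item[$(P_N)$] $x\rea y$ whenever $y$ has at most $N$ distinct values.
\item[$(Q_N)$] $x\rea y$ whenever $y$ has exactly $N+1$ distinct values, the second largest of which occurs only once.
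\item[$(R_N)$] There are non-degenerate compact intervals $I_0<\dots<I_N$ and, on their convex hull, a real-valued pointwise limit $\kappa$ of elements of $\cS$ such that $\kappa(I_0)<\dots<\kappa(I_N)$ and $\kappa$ is constant on $I_{N-1}$.
\end{enumerate}
Here, $B<B'$ means that each element of $B$ is smaller than each element of $B'$. If $(P_N)$ holds for all $N$, then $\cS$ is dense.

\begin{lemma} \label{lem-step}
\begin{enumerate}
\item[a)] $(P_1)$ holds.
\item[b)] In $(P_N)$, the approximating maps can be chosen such that $g_k(x_j)=y_j$ for one prescribed index $j$.
\item[c)] $(P_N)$ implies $(Q_N)$ for $N\ge2$.
\item[d)] $(Q_1)$ holds if some $g\in\cS$ has fixed points $c<d$ with $g(t)>t$ on $(c,d)$.
\item[e)] $(P_N)$, $(Q_N)$ and $(R_N)$ together imply $(P_{N+1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Since $\cS\not\subseteq\cC_1^+$, some $\varphi\in\cS$ agrees at two points $p<q$ with an affine map $A$ of slope less than one. The conjugate $A^k\circ\varphi\circ A^{-k}$ sends $A^k(p,q)$ to $A^{k+1}(p,q)$. Hence, $(p,q)\rea(u,u)$, where $u$ is the fixed point of $A$. By conjugation and monotonicity, every tuple leads to some constant tuple, and by (\ref{transport}) to all of them.

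b) Let $\varepsilon>0$ be small. Applying $(P_N)$ to the points $x_i\pm\varepsilon$, we find $f\in\cS$ with $|f-y_i|<\varepsilon$ on $[x_i-\varepsilon,x_i+\varepsilon]$ for all $i$. For $|b|\le\varepsilon$, the conjugate $f_b(t)=f(t+b)-b$ satisfies $|f_b(x_i)-y_i|<2\varepsilon$. Since $f_\varepsilon(x_j)<y_j<f_{-\varepsilon}(x_j)$, some $b$ gives $f_b(x_j)=y_j$.

c) Let $y_j$ be the second largest value. As $N\ge2$, it has two neighbours, and $y_{j-1}<y_j<y_{j+1}$. By $(P_N)$, there is $f\in\cS$ which is as in b) for $i\neq j$ and satisfies $|f(x_j\pm\varepsilon)-y_{j\pm1}|<\varepsilon$. For small $\varepsilon$, we have $f_{-\varepsilon}(x_j)<y_j<f_\varepsilon(x_j)$, and we conclude as in b).

d) Here, $y=(y_1,y_2,\ldots,y_2)$. After conjugating $g$, we may assume $(c,d)=(y_1,y_2)$. By a) and b), there is $f\in\cS$ with $f(x_1)=c$ and $c<f(x_i)<d$ for $i\ge2$. Then $g^k(f(x))\to y$.

e) Let $H$ be the convex hull in $(R_N)$. Partition the convex hull of $\kappa(H)$ into intervals $B_0<\dots<B_N$ such that $\kappa(I_i)\subseteq B_i$ and $B_{N-1}$ is a single point. The sets $\kappa^{-1}(B_i)\supseteq I_i$ are consecutive non-degenerate intervals. Denote their interiors by $(\tau_i,\tau_{i+1})$.

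Let $y$ have $N+1$ distinct values, and split $x$ into the corresponding blocks $X_0<\dots<X_N$. Insert a point $t$ between $X_0$ and $X_1$. We apply $(P_N)$ with the target $\tau_1$ for $X_0$, $t$ and $X_1$, and the target $(\tau_i+\tau_{i+1})/2$ for $X_i$, $i\ge2$. By b), the approximating map $f$ can be chosen with $f(t)=\tau_1$. Since $f$ is strictly increasing, a sufficiently good approximation satisfies $f(X_i)\subset(\tau_i,\tau_{i+1})$ for all $i=0,\ldots,N$.

It follows that $x\rea z=\kappa(f(x))$, where the entries of $z$ belonging to $X_i$ lie in $B_i$. In particular, those belonging to $X_{N-1}$ coincide. Applying $(Q_N)$ to the distinct entries of $z$ yields $z\rea y$.
\end{proof}

\subsection{Maps which are not bi-Lipschitz}

\begin{proposition} \label{prop-rough}
If some element of $\cS\cup\cS^{-1}$ is not locally Lipschitz, then $\cS$ is dense.
\end{proposition}

\begin{proof}
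Interchanging $\cS$ and $\cS^{-1}$ if necessary, let $\varphi\in\cS$ have an inverse which is not locally Lipschitz. Since $\varphi(v)-\varphi(u)\ge\int_u^v\varphi'$ for $u<v$, there are points $p_k\to p$, with $p$ in the domain of $\varphi$, such that $\varphi'(p_k)\to0$. Fix $r>\max\{p,\varphi(p)\}$. For large $k$, let $A_k$ be the affine map with $A_k(0)=p_k$ and $A_k(1)=r$, and put
\begin{equation*}
h_k=A_k^{-1}\circ T_{\varphi(p_k),r}\circ\varphi\circ A_k\in\cS.
\end{equation*}
By (\ref{transport}), there are $\delta>0$ and $h\in\cT$ such that
\begin{equation} \label{flat}
h_k(0)=1,\qquad h_k'(0)\to0,\qquad h_k\to h\ \text{ uniformly on }[-\delta,\delta].
\end{equation}

We use the following \emph{adjustment} twice. Suppose that $f\in\cS$ and that $(w,f(w))$ is close to $(1,0)$. Moving $w$ slightly, we may assume that $f$ is differentiable at $w$. The affine map $A$ with $A(1)=w$ and $A(0)=f(w)$ is close to the identity. After replacing $f$ by $A^{-1}\circ f\circ A$, we have $f(1)=0$, and $f$ is differentiable at $1$. For any fixed $f$ with these two properties, (\ref{flat}) shows that
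\begin{equation} \label{attract}
g=f\circ h_k\quad\text{satisfies}\quad g(0)=0,\ \ g'(0)<1\quad\text{for all large }k.
\end{equation}

First, we prove $(Q_1)$. By Lemma \ref{lem-step}a) for $\cS^{-1}$, there are maps $f\in\cS$ whose inverses send $[-2\delta,0]$ into an arbitrarily small neighbourhood of $1$. Adjusting such a map, we obtain $f$ as in (\ref{attract}) with $f(w')=-\delta$ for some $w'\in(h(-\delta),1)$. For large $k$, the point $t=h_k^{-1}(w')$ lies in $(-\delta,0)$, and $g(t)=-\delta<t$. On the other hand, $g(s)>s$ for all $s<0$ close to $0$. Hence, Lemma \ref{lem-step}d) applies with $d=0$ and with $c$ the largest fixed point of $g$ in $(t,0)$.

Next, we show that $(Q_N)$ implies $(R_N)$ for every $N\ge1$. In $[-\delta,\delta]$, choose non-degenerate compact intervals $I_0<\dots<I_{N-2}<\{0\}<I_N$; for $N=1$, only $I_N$ is present. For $i\ne N-1$, choose disjoint compact intervals $J_i\not\ni1$ containing $h(I_i)$ in their interiors. By $(Q_N)$, there are maps in $\cS$ which send each $J_i$ arbitrarily close to the midpoint of $I_i$, and the point $1$ arbitrarily close to $0$. Adjusting such a map, we obtain $f$ as in (\ref{attract}) which sends a neighbourhood of $h(I_i)$ into $I_i$. For large $k$, we thus have $g(I_i)\subseteq I_i$ for all $i\neq N-1$. By (\ref{attract}), $g^n\to0$ on a sufficiently small interval $I_{N-1}=[0,\varepsilon]$. The map $g$ sends the convex hull of $I_0,\ldots,I_N$ into itself, and its orbits are monotone. Therefore, $\kappa=\lim_n g^n$ exists there and has the properties required in $(R_N)$.

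By Lemma \ref{lem-step}a), c) and e), induction now gives $(P_N)$ for all $N$.
\end{proof}

\subsection{Bi-Lipschitz maps}

From now on, all elements of $\cS\cup\cS^{-1}$ are locally Lipschitz. In particular, they are locally absolutely continuous, and their derivatives are positive wherever they exist. In this subsection, we assume in addition that $\cS$ contains all affine maps. Let $\cH$ be the set of those elements of $\cS$ which fix both $0$ and $1$. The next lemma is the place where convexity and cross-ratios enter.

\begin{lemma} \label{lem-signs}
The set
\begin{equation*}
V=\big\{(\log h'(0),\log h'(1)):\ h\in\cH\text{ differentiable at $0$ and $1$}\big\}
\end{equation*}
meets each of the four open quadrants of $\R^2$.
\end{lemma}

\begin{proof}
It suffices to show that $V$ lies in no closed half-plane bounded by a line through the origin. Indeed, the convex cone generated by $V$ is then $\R^2$. Hence, each open quadrant contains a combination of elements of $V$ with positive rational coefficients, and thus one with positive integer coefficients. By the chain rule, $V$ is closed under addition.

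Suppose that $\alpha v_1+\beta v_2\ge0$ for all $v\in V$, where $(\alpha,\beta)\neq(0,0)$. Passing to $\cS^{-1}$ replaces $V$ by $-V$. We may therefore assume that exactly one of the three numbers $\alpha$, $\beta$, $-(\alpha+\beta)$ is negative. Let $\varphi\in\cS$ be differentiable at $p<q$, and put $s=(\varphi(q)-\varphi(p))/(q-p)$. The map
\begin{equation*}
t\mapsto\frac{\varphi(p+(q-p)t)-\varphi(p)}{\varphi(q)-\varphi(p)}
\end{equation*}
belongs to $\cH$ and has the derivatives $\varphi'(p)/s$ and $\varphi'(q)/s$ at $0$ and $1$. Hence,
\begin{equation} \label{log-ineq}
\alpha\log\varphi'(p)+\beta\log\varphi'(q)-(\alpha+\beta)\log s\ge0.
\end{equation}

If $\alpha=\beta$, then $\alpha>0$, and (\ref{log-ineq}) reads
\begin{equation*}
\frac{\varphi'(p)\varphi'(q)}{(\varphi(q)-\varphi(p))^2}\ge\frac1{(q-p)^2}.
\end{equation*}
Integrating and using (\ref{cr-integral}), we get $\cS\subseteq\cC_3^+$, contrary to (\ref{standing}).

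Now let $\alpha\ne\beta$. By (\ref{log-ineq}), one of the numbers $\varphi'(p),\varphi'(q),s$ is at most a weighted geometric mean of the other two. It is then also at most the corresponding arithmetic mean, that is,
\begin{equation*}
\alpha\varphi'(p)+\beta\varphi'(q)-(\alpha+\beta)\frac{\varphi(q)-\varphi(p)}{q-p}\ge0.
\end{equation*}
This inequality is linear in $\varphi$ and invariant under translations. It is therefore inherited, for all $p<q$, by each convolution $\tilde\varphi$ of $\varphi$ with a smooth probability density of small support. Dividing by $q-p$ and letting $q\downarrow p$ gives $(\beta-\alpha)\tilde\varphi''(p)\ge0$. Thus, $\cS\subseteq\cC_2^+$ if $\beta>\alpha$, and $\cS\subseteq\cC_2^-$ if $\beta<\alpha$. Again, this contradicts (\ref{standing}).
\end{proof}

\begin{lemma} \label{lem-escape}
Suppose that $\cS$ is not dense. Then, for all $n\geq 1$ and $0<x_1<\dots<x_n<1$, there are $g_k\in\cH$ and $0<x_1^*<\dots<x_{n-1}^*<1$ such that
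\begin{equation*}
g_k(x_1,\ldots,x_n)\to(x_1^*,\ldots,x_{n-1}^*,1).
\end{equation*}
\end{lemma}

\begin{proof}
By Lemma \ref{lem-signs}, there are $f,g\in\cH$ with
\begin{equation*}
\lambda=g'(0)<1<\mu=f'(0),\qquad g'(1)<1,\qquad f'(1)<1.
\end{equation*}
Choose $\delta\in(0,1/2)$ such that $g(t)<t<f(t)$ on $(0,\delta]$ and $\min\{f(t),g(t)\}>t$ on $[1-\delta,1)$. Then $g$ has a largest fixed point in $(0,1)$, so $(Q_1)$ holds by Lemma \ref{lem-step}d). Further, $\lim_k g^k$ equals $0$ on $[0,\delta]$ and $1$ on $[1-\delta,1]$, so $(R_1)$ holds. Hence, $(P_2)$ holds.

Put $t_k=g^k(\delta)$, let $l_k$ be the smallest non-negative integer with $f^{l_k}(t_k)\ge\delta$, and define $h_k=f^{l_k}\circ g^k\in\cH$. Then $\delta\le h_k(\delta)\le f(\delta)<1$. By Helly's selection theorem, a subsequence of $(h_k)$ converges pointwise on $[0,1]$ to a non-decreasing function $\kappa$. It satisfies $\kappa(\delta)<1$ and $\kappa=1$ on $[1-\delta,1]$.

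Let $i,j,m$ be non-negative integers with $\mu^{-m}<\lambda^j<\mu^{-i}$. Since $t_k\to0$, we have $f^{-m}(t_k)<g^j(t_k)<f^{-i}(t_k)$ for large $k$. Applying $f^{l_k}$ and passing to the limit, we obtain
\begin{equation*}
f^{-m}(\delta)\le\kappa(g^j(\delta))\le f^{1-i}(\delta).
\end{equation*}
As $j\to\infty$, we can let $i\to\infty$, and both $g^j(\delta)$ and $f^{1-i}(\delta)$ tend to $0$. Consequently,
\begin{equation} \label{kappa}
\kappa(t)>0\quad\text{for all }t>0,\qquad \lim_{t\downarrow0}\kappa(t)=0.
\end{equation}

Assume that $\kappa$ is constant on a non-degenerate compact interval $I\subset(0,\delta]$. Then $(R_N)$ holds for every $N\ge2$: take $I_N=[1-\delta,1]$ and $I_{N-1}=I$, and use (\ref{kappa}) to choose $I_{N-2},\ldots,I_0$ successively closer to $0$. By Lemma \ref{lem-step}c) and e), $\cS$ would be dense. Hence, $\kappa$ is strictly increasing on $(0,\delta]$, with values in $(0,1)$.

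Finally, $(P_2)$ gives $(0,x_1,\ldots,x_{n-1},x_n,1)\rea(0,0,\ldots,0,1,1)$. Composing an approximating map with an affine map, we obtain $e\in\cH$ with $e(x_i)\le\delta$ for $i<n$ and $e(x_n)\ge1-\delta$. Along the subsequence chosen above, $g_k=h_k\circ e$ has the asserted property.
\end{proof}

\begin{proposition} \label{prop-lip}
Under the assumptions of this subsection, $\cS$ is dense.
\end{proposition}

\begin{proof}
Suppose not. Then Lemma \ref{lem-escape} applies to both $\cS$ and $\cS^{-1}$. We claim that, for all $0<x_1<\dots<x_n<1$ and $0<a_1<b_1<\dots<a_n<b_n<1$, some element of $\cH$ maps $x_i$ into $(a_i,b_i)$ for every $i$. Since $\cS$ contains the affine maps, this implies density and gives the desired contradiction.

We use induction on $n$; for $n=0$ the identity will do. By Lemma \ref{lem-escape}, there are $g_k,f_l\in\cH$ such that
\begin{align*}
g_k(x_1,\ldots,x_n)&\to(x_1^*,\ldots,x_{n-1}^*,1),\\
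f_l^{-1}(a_1,b_1,\ldots,a_n,b_n)&\to(a_1^*,b_1^*,\ldots,a_n^*,b_n^*),\qquad b_n^*=1,
\end{align*}
where both limits are strictly increasing tuples of positive numbers. By the induction hypothesis, some $h\in\cH$ satisfies $h(x_i^*)\in(a_i^*,b_i^*)$ for $i<n$. Fix $k$ so large that $h(g_k(x_i))\in(a_i^*,b_i^*)$ for all $i\le n$. This is also possible for $i=n$, because $h(g_k(x_n))$ is less than $1$ and tends to $1$. For large $l$, the map $f_l\circ h\circ g_k$ then sends each $x_i$ into $(a_i,b_i)$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[{\slshape Proof of Theorem \ref{thm-dense}}]
By Proposition \ref{prop-rough}, we may assume that all elements of $\cS\cup\cS^{-1}$ are locally Lipschitz. Since $\cS$ is closed under conjugation, the set
\begin{equation*}
\cS'=\{A\circ g:\ A\text{ affine},\ g\in\cS\}
\end{equation*}
is again an invariant semigroup. It is dense by Proposition \ref{prop-lip}. We have to remove the affine factor.

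Let $\Lambda$ be the set of all $\lambda>0$ such that $x\rea A(x)$ for all tuples $x$ and all affine maps $A$ of slope $\lambda$, where $\rea$ refers to $\cS$. This is a closed multiplicative subsemigroup of $(0,\infty)$. If some $g\in\cS$ has a fixed point with derivative $\lambda\ne1$, then $\lambda\in\Lambda$. Indeed, we may take the fixed point to be $0$; then $kg(t/k)\to\lambda t$, and all affine maps of slope $\lambda$ are conjugate.

Since $\cS\not\subseteq\cC_1^+$, absolute continuity yields $\varphi\in\cS$ and $p$ with $\varphi'(p)<1$. Put $d=\varphi(p)-p$. If $d=0$, then $\varphi'(p)\in\Lambda$. Otherwise, a composition of $n$ conjugates of $\varphi$ by translations sends $p$ to $p+nd$ with derivative $\varphi'(p)^n$. Following it by $T_{p+nd,p}$ and using (\ref{transport}), we get a fixed point with derivative less than one if $n$ is large. In the same way, $\cS\not\subseteq\cC_1^-$ yields an element of $\Lambda$ greater than one. A closed additive subsemigroup of $\R$ with elements of both signs is a group. Hence, $\Lambda$ is a group, and $\Lambda\ne\{1\}$.

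Let $x$ and $y$ be strictly increasing tuples of equal length. Choose an increasing bijection $\psi$ of $\R$ with $\psi(x)=y$ which is a translation on $(-\infty,x_1]$. As $\cS'$ is dense, there are affine maps $A_k$ and $g_k\in\cS$ with $|A_k\circ g_k-\psi|<1/k$ on $[-k,k]$. Write $A_k=\lambda_kB_k$, where the slope of the affine map $B_k$ lies in $\Lambda$ and the numbers $\lambda_k$ stay in a compact subset of $(0,\infty)$. Along a subsequence, $\lambda_k\to\lambda>0$. For every tuple $z$ and large $k$, we have $z\rea B_k(g_k(z))$, and therefore
\begin{equation} \label{scaled}
z\rea\psi(z)/\lambda.
\end{equation}
Since $1\in\Lambda$, any tuple can first be translated into $(-\infty,x_1]$, and be translated again after (\ref{scaled}) has been applied. This shows $1/\lambda\in\Lambda$, and thus $\lambda\in\Lambda$. Finally, (\ref{scaled}) gives $x\rea y/\lambda\rea y$. Hence, $\cS$ is dense.
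\end{proof}

\end{document}
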